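\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Picard lattices of a family of K3 surfaces]{The Picard lattices of a family of degree-two K3 surfaces over arbitrary fields}
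\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field, and consider the K3 surfaces that arise as minimal resolutions of the surfaces in $\PP_k(1,1,1,3)$ of the form
\[
w^2+exyzw=ax^6+by^6+cz^6+dx^2y^2z^2.
\]
We determine their geometric Picard lattices for all values of the coefficients and in every characteristic, including $2$ and $3$. We also describe the Galois action on the Picard lattice and on the integral $\ell$-adic cohomology in terms of an explicit elliptic curve. This extends a theorem of Bouyer, Costa, Festi, Nicholls and West on the generic surface in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

Most arithmetic questions about a K3 surface start from its geometric Picard lattice and the Galois action on it. In a family, the lattice of the generic fiber is only part of the answer. The lattice grows at special fibers and under reduction modulo a prime, and it can do so without any change in rank.

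Bouyer, Costa, Festi, Nicholls and West \cite{BCFNW} (see also \cite{Fes16}) studied the pencil
\[
X_t\colon w^2=x^6+y^6+z^6+tx^2y^2z^2
\]
in characteristic zero. Their main theorem, proved with the help of a computer, identifies the geometric Picard lattice of the generic fiber as a lattice of rank $19$ and determinant $2^5\cdot3^3$. Using an observation of Elkies, they also show that the rank of a smooth fiber is $20$ exactly when $-(4t)^3$ is a CM $j$-invariant. They do not determine the lattices of rank $20$. The pencil and its Picard--Fuchs equation appear earlier in Smith's thesis \cite{Smi06}. The fiber $X_0$ and its diagonal twists are treated by Corn and Nakahara \cite{CN18} and by Gvirtz, Loughran and Nakahara \cite{GLN}.

In this paper we treat every fiber, with all its diagonal twists, over every field. Let $k$ be a field of characteristic $p\ge0$, and consider
\begin{equation}\label{eq:X}
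X\colon w^2+exyzw=ax^6+by^6+cz^6+dx^2y^2z^2\ \subset\ \PP_k(1,1,1,3).
\end{equation}
The coefficient $e$ matters only in characteristic $2$: \emph{if $p\neq2$, we complete the square and take $e=0$}. Put
\[
m=abc,\qquad j=-(e^2+4d)^3/m .
\]
We assume that $m\ne0$, and that $j\neq0$ if $p\in\{2,3\}$. These conditions say precisely that $X_\kbar$ has at most rational double points. Its minimal resolution $S$ is then a K3 surface over $\kbar$. Let $E$ be an elliptic curve with invariant $j$, and let $\calO=\End E_\kbar$. We write $[\alpha,\beta,\gamma]$ for the lattice with Gram matrix $\left(\begin{smallmatrix}2\alpha&\beta\\ \beta&2\gamma\end{smallmatrix}\right)$; see Appendix~\ref{app:background} for the remaining notation.

\begin{theorem}\label{thm:main}
Let $n=3$ if $p=2$, let $n=4$ if $p=3$, and let $n=12$ otherwise.
\begin{enumerate}
\item If $\calO=\ZZ$, then $\Pic S$ is isometric to
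\[
\Lambda_n:=E_8(-1)^{2}\oplus U(n)\oplus\langle-6\rangle .
\]
\item If $\calO$ is a quadratic order of discriminant $D$, then $\Pic S$ is isometric to $U\oplus E_8(-1)^2\oplus Q(-1)$, where $Q$ is as follows.
\[
\begin{array}{c|c|c}
 & D\text{ odd} & D\text{ even}\\ \hline
p\neq2,3 & [1,1,(1-D)/4](12) & [1,0,-D](3)\\
p=3 & [3,1,(1-D)/12](4) & [3,2,(1-D)/3]\\
p=2 & [1,1,(1-D)/4](3) & \text{does not occur}
\end{array}
\]
Its determinant is $n^2D$ if $D$ is odd, and $n^2D/4$ if $D$ is even.
\item If $E$ is supersingular, then $\Pic S$ has rank $22$ and determinant $-p^2$. It is therefore the supersingular K3 lattice of Artin invariant $1$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{BCFNW} is case (1) for $k=\QQ(t)$. The three cases come from a single structural result, which also keeps track of the group $\Gamma=\Aut(\kbar/k)$. To state it we fix a model of $E$ over $k$ and a character $\chi\colon\Gamma\to\{\pm1\}$. Write $\chi_u$ for the character of $k(\sqrt u)/k$, and put $N=d^3+27m$.
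\begin{itemize}
\item If $p\ne2,3$ and $N\neq0$, take $E\colon y^2=x^3-3dNx+2N^2$ and $\chi=\chi_N$.
\item If $p\neq2,3$ and $N=0$, take $E\colon y^2=x^3+3dx$ and $\chi=\chi_{-1}$.
\item If $p\in\{2,3\}$, take any $E/k$ with invariant $j$, and let $\chi$ be the character of the splitting field of $T^2+eT-d$.
\end{itemize}
Let $\calO^0\subset\calO$ and $\ssl(T_\ell E)\subset\End(T_\ell E)$ denote the elements of trace zero, and let $(\chi)$ denote the twist by $\chi$.

\begin{theorem}\label{thm:galois}
There is a $\Gamma$-stable sublattice $\Lambda\subset\Pic S$, isometric to $\Lambda_n$, and for every prime $\ell\neq p$ a commutative diagram of $\Gamma$-modules with exact rows
\[
\begin{CD}
0@>>>\Lambda@>>>\Pic S@>{\pi}>>\calO^0(\chi)@>>>0\\
@. @VVV @VVV @VVV\\
0@>>>\Lambda\otimes\ZZ_\ell@>>>H^2(S,\ZZ_\ell(1))@>{\pi_\ell}>>\ssl(T_\ell E)(\chi)@>>>0.
\end{CD}
\]
The vertical maps are the natural ones, and the top row does not depend on $\ell$. The orthogonal projections of two classes $u,v$ to $(\Lambda\otimes\QQ_\ell)^\perp$ have product $\frac1{12}\tr(\pi_\ell(u)\pi_\ell(v))$.
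\end{theorem}

For smooth $X$, Appendix~\ref{app:galois} gives the action of $\Gamma$ on $\Lambda$ explicitly, extending the computation of \cite{BCFNW} over $\QQ(t)$. With rational coefficients, twisted symmetric squares of elliptic curves are familiar from other pencils of K3 surfaces \cite{AOP02,vGT06,Asa21}. Theorem~\ref{thm:galois} is an integral statement, valid also for $\ell=2,3$, and this is what determines the lattices.

The proofs are organized as follows; none uses a computer. Section~\ref{sec:geometry} describes the singularities of $X$, some automorphisms and some curves. In Section~\ref{sec:picard} we construct $\pi$ on $X_0$ from Pham's description of the vanishing lattice, an approach to diagonal surfaces taken from \cite{Loo10,GLN}. We then compute the period map and extend $\pi$ over the whole parameter space. In Section~\ref{sec:consequences} we derive consequences for surfaces over $\QQ$, point counts and Brauer groups.

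\section{Geometry}\label{sec:geometry}

We denote by $h$ the pullback of the class of a line in $\PP^2$, so $h^2=2$, and by $\iota$ the involution of the double cover. We fix a primitive sixth root of unity $\zeta_6$, equal to $\exp(2\pi i/6)$ over $\CC$, and put $\zeta=\zeta_6^2$.

\begin{proposition}\label{prop:sing}
If $p\ne2,3$, then $X_\kbar$ is smooth when $N\neq0$, and has twelve singular points, of type $A_1$, when $N=0$. If $p=3$ it has six singular points, of type $A_2$. If $p=2$ it has twelve singular points, of type $A_1$. In all cases $S$ is a K3 surface.
\end{proposition}

\begin{proof}
After scaling the coordinates we have $a=b=c=1$.

Let $p\neq2,3$. At a singular point of the branch sextic we have $x^6=y^6=z^6=-dx^2y^2z^2/3$, which forces $d^3=-27$. The sextic is then a union of three conics that meet transversally in twelve points.

Let $p=3$. The equation is $w^2-d(xyz)^2=q^3$, where $q=x^2+y^2+z^2$ and $d\ne0$. The singular points are the six solutions of $w=xyz=q=0$. At a solution with $x=0$, the functions $w,x,q$ are local coordinates, so the type is $A_2$.

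Let $p=2$, so that $e\neq0$. Adding a multiple of $xyz$ to $w$ makes $d=0$. The equation becomes
\begin{equation}\label{eq:char2}
u^2=exyzw,\qquad u=w+x^3+y^3+z^3 .
\end{equation}
The singular points are those where two of $x,y,z,w$ vanish. There are $9+3$ of them. The two vanishing coordinates and $u$ are local coordinates, so the type is $A_1$.

The last statement follows because $\omega_X$ is trivial and $H^1(X,\calO_X)=0$.
\end{proof}

\begin{remark}
Our assumptions cannot be weakened. If $c=0$, then all terms of the equation at $(0:0:1:0)$ have weight at least $4$ when $x,y,w$ have weights $1,1,2$, so this point is not a rational double point. If $j=0$, then $X_\kbar$ is not normal for $p=3$, and not reduced for $p=2$.
\end{remark}

For $p\ne2,3$ we use two parameter spaces:
\[
B=\Spec\ZZ[a,b,c,d,\tfrac1{6mN}],\qquad
B'=\Spec\ZZ[a,b,c,d,r,\tfrac1{6m}]/(r^2+N).
\]
Each carries an elliptic curve $\calE$ and a character $\chi$. On $B$ they are $y^2=x^3-3dNx+2N^2$ and $\chi_N$. On $B'$ they are $y^2=x^3+3dx+2r$ and $\chi_{-1}$. Both curves have invariant $j$. Where $r\neq0$, the two characters agree, and the two curves differ by the quadratic twist by $r$. The triple $(X,E,\chi)$ is the fiber over a $k$-point of $B$, or over a $k$-point of $B'$ with $r=0$.

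Solving for $c$ shows that $B'$ is the product of $\mathbb{G}_m^2$ with the space of smooth short Weierstrass equations. Hence \emph{every lift of a fiber of $\calE/B'$ to a complete discrete valuation ring comes from a lift of the point of $B'$}.

\begin{lemma}\label{lem:resolution}
The family \eqref{eq:X} over $B'$ has a simultaneous minimal resolution, which is a smooth proper algebraic space over $B'$.
\end{lemma}

\begin{proof}
Work \'etale locally near $r=0$. Choose $\zeta$, and cube roots $a_1,b_1,c_1$ of $a,b,c$ whose product $\mu$ equals $-d/3$ along $r=0$. Let $s$ be the square root of $-(d^2-3d\mu+9\mu^2)$ that equals $3\mu(\zeta-\zeta^2)$ along $r=0$. Then $\beta=r/s$ satisfies $\beta^2=d+3\mu$, and the family is
\[
w_+w_-=q_0q_1q_2,\qquad w_\pm=w\pm\beta xyz,\quad q_i=a_1x^2+\zeta^ib_1y^2+\zeta^{2i}c_1z^2 .
\]
Near a node with $q_i=q_{i+1}=0$, blowing up the ideal $(w_+,q_i)$ gives the usual small simultaneous resolution. Blowing up $(w_-,q_{i+1})$ gives the same one. A change of cube roots rescales the $q_i$ and permutes them cyclically. A change of $\zeta$ reverses their cyclic order and exchanges $w_+$ with $w_-$. So the local resolutions are independent of the choices, and they glue.
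\end{proof}

In characteristic zero, consider the automorphisms
\[
v_1=(\zeta_6x:y:z:-w),\quad v_2=(x:\zeta_6y:z:-w),\quad v_3=(x:y:\zeta_6z:-w).
\]
They satisfy $v_1v_2v_3=1$ and generate a group $G\cong(\ZZ/6\ZZ)^2$, which acts on $X$ when $d=e=0$. Let $G_0$ be the kernel of the map $G\to\ZZ/3\ZZ$ sending each $v_i$ to $1$. The group $G_0\cong(\ZZ/2\ZZ)^2\times\ZZ/3\ZZ$ acts on every surface \eqref{eq:X} and fixes its regular $2$-form. It permutes the twelve nodes of $X_{-3}$ simply transitively; one of them is $(1:1:1:0)$.

Finally, a smooth $X$ contains the following smooth rational curves of degree $2$, which are twists of the curves $B_1,B_2,B_3$ of \cite{BCFNW}:
\begin{align}
w&=\beta xyz, & x^2+uy^2+\frac{\beta^2-d}{3au}z^2&=0; \label{eq:curves1}\\
w&=\sqrt b\,y^3+\sqrt c\,z^3, & \theta x^2+2\sqrt b\sqrt c\,yz&=0. \label{eq:curves2}
\end{align}
Here $(\beta^2-d)^3=27m$, $u^3=b/a$ and $\theta^3+d\theta^2+4m=0$. Permuting the coordinates gives two more sets of curves like \eqref{eq:curves2}. These curves are needed only in Appendix~\ref{app:galois}.

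\section{The Picard lattice of $S$}\label{sec:picard}

\subsection{Computing $\Lambda$ on the Fermat fiber}

In this subsection we work over $\CC$. Let $H=H^2(X_0,\ZZ)$, and let $P=h^\perp\subset H$.

\begin{lemma}\label{lem:pham}
There is a class $\delta\in P$ whose translates $\delta_g=g_*\delta$, for $g\in G$, generate $P$ and satisfy
\[
\delta_g\cdot\delta_{g'}=
\begin{cases}
-2&\text{if }g'=g,\\
-1&\text{if }g'=v_i^{\pm1}g\text{ for some }i,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The complement of the smooth curve $z=0$ is the Milnor fiber $w^2-x^6-y^6=1$. Its second homology maps onto $P$, by the Gysin sequence. Put $u_i=\iota v_i$. Pham's theorem \cite{Pha65} says that this homology is generated by the translates of one cycle $\delta$ under $\langle u_1,u_2,\iota\rangle=G\times\langle\iota\rangle$, and that in the group ring
\[
\sum_g(\delta\cdot g_*\delta)\,g=-(1-u_1)(1-u_2)(1-\iota)\bigl(1-(u_1u_2\iota)^{-1}\bigr).
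\]
The right-hand side equals
\[
-(1-\iota)\prod_{i=1}^3(1+v_i)=-(1-\iota)\Bigl(2+\sum_{i=1}^3(v_i+v_i^{-1})\Bigr).
\]
Since $\iota$ acts on $P$ as $-1$, the lemma follows.
\end{proof}

Let $V_i\subset P\otimes\QQ$ be the subspace on which $G_0$ acts through characters of order $i$.

\begin{lemma}\label{lem:characters}
The characters of $G_0$ of order $1,2,3,6$ occur in $P\otimes\CC$ with multiplicity $3,2,3,1$, respectively. Thus $\dim V_1=3$ and $\dim V_2=\dim V_3=\dim V_6=6$.
\end{lemma}

\begin{proof}
Record a character of $G$ by its values on $v_1,v_2,v_3$. By the previous proof, $P\otimes\CC$ is the sum of the characters with no entry equal to $-1$, each taken once. Up to permutation, the characters of $G_0$ of order $1,2,3,6$ are the restrictions of $(1,1,1)$, $(1,-1,-1)$, $(1,\zeta,\zeta^2)$, $(1,-\zeta,-\zeta^2)$. Their other extensions to $G$ are obtained by multiplying by powers of $(\zeta,\zeta,\zeta)$.
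\end{proof}

We equip $\ssl_2(\QQ)$ with the form $\frac1{12}\tr(\alpha\beta)$.

\begin{proposition}\label{prop:pi}
There is an isometry $V_1\cong\ssl_2(\QQ)$ under which the orthogonal projection $\pi\colon H\to V_1$ has image $\ssl_2(\ZZ)$. The kernel $\Lambda$ of $\pi$ is isometric to $\Lambda_{12}$, and all its classes have even degree.
\end{proposition}

\begin{proof}
For $i=0,1,2$, let $\sigma_i$ be the sum of the $\delta_g$ with $g\in v_1^iG_0$. For such $g$ we have $\pi(\delta_g)=\sigma_i/12$. Moreover $\delta_g\cdot\sigma_{i'}$ is $-2$ if $i'=i$, and $-3$ otherwise. The matrices
\[
J_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
J_1=\begin{pmatrix}1&2\\-1&-1\end{pmatrix},\qquad
J_2=\begin{pmatrix}1&1\\-2&-1\end{pmatrix}
\]
have $\tr J_i^2=-2$, and $\tr J_iJ_{i'}=-3$ for $i\ne i'$. Hence $\sigma_i/12\mapsto J_i$ is an isometry. It identifies $\pi(P)$ with the span of the $J_i$, which has index $2$ in $\ssl_2(\ZZ)$.

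As $H$ is unimodular, its projection to $P\otimes\QQ$ is the dual lattice $P^*$, and $[P^*:P]=2$. The classes of odd degree project to $P^*\setminus P$. The vector $\xi=(\sigma_0+\sigma_1+\sigma_2)/8$ satisfies $\xi\cdot\delta_g=-1$ for all $g$, and $\xi^2=-9/2$. So $P^*\setminus P=\xi+P$. Now
\[
\pi(\xi)=\tfrac32(J_0+J_1+J_2)=3\begin{pmatrix}1&2\\-2&-1\end{pmatrix}\in\ssl_2(\ZZ)\setminus\pi(P).
\]
Hence $\pi(H)=\ssl_2(\ZZ)$, and no class of odd degree lies in $\Lambda$.

By unimodularity again, $\Lambda^\perp=H\cap V_1$ is the dual of $\ssl_2(\ZZ)$. That is,
\begin{equation}\label{eq:T}
\Lambda^\perp=\{6\alpha : \alpha\in\ssl_2(\ZZ)\text{ is scalar modulo }2\}\cong U(12)\oplus\langle6\rangle .
\end{equation}
So $\Lambda$ has the signature and the discriminant form of $\Lambda_{12}$, and (L1) of Appendix~\ref{app:background} applies.
\end{proof}

\subsection{Computing the quotient by $\Lambda$}

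Since $G_0$ acts on the whole family, the spaces $V_i$ and the lattice $\Lambda$ form local systems on $B(\CC)$. Since $G_0$ fixes the $2$-form, $\Lambda$ consists of algebraic classes on every fiber.

\begin{proposition}\label{prop:period}
Let $t\in\CC$ with $t^3\ne-27$. Then $H^2(X_t,\ZZ(1))/\Lambda$ is Hodge isometric to $\ssl(H_1(E,\ZZ))$, where $j(E)=-64t^3$.
\end{proposition}

\begin{proof}
The line $H^{2,0}\subset\ssl_2(\CC)$ is spanned by a nilpotent matrix, whose kernel is a non-real point $\tau(t)\in\PP^1(\CC)$. The Hodge structure on $\ssl_2(\ZZ)$ is the one induced by the elliptic curve with period $\tau(t)$. The isometry group of $\ssl_2(\ZZ)$ is $\{\pm1\}\times\mathrm{PGL}_2(\ZZ)$, because $\ssl_2(\ZZ)$ generates the ring $M_2(\ZZ)$. So $F(t)=j(\tau(t))$ is a single-valued holomorphic function. We must show that $F(t)=-64t^3$.

At $t=0$, the automorphism $v_1$ is a Hodge isometry of $V_1$ of order $3$. Hence $F(0)=0$.

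Let $t_0^3=-27$. The monodromy around $t_0$ is the product of the reflections in twelve pairwise orthogonal vanishing cycles, which we may take to be a $G_0$-orbit. On $V_1$ it is therefore the reflection in their sum, a vector of square $-24$. Such a reflection acts on $\tau$ as an elliptic involution in $\mathrm{PSL}_2(\ZZ)$. So $\tau$ is a single-valued function of $s=\sqrt{t-t_0}$, and it extends over $s=0$ because it takes values in a half-plane. In a disc coordinate centered at the fixed point of the involution, it is an odd function of $s$. Thus $F(t_0)=1728$, the function $F$ is entire and non-constant, and $F-1728$ has odd order at $t_0$.

The other zeros of $F-1728$ have even order, and the zeros of $F$ have order divisible by $3$, since $\tau$ is locally holomorphic there. On a finite cover of a punctured neighborhood of $\infty$, the function $F$ lifts to the $\lambda$-line $\CC\setminus\{0,1\}$. By Picard's theorem, $F$ is a polynomial, say of degree $\nu$. We can now write
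\[
F=f^3=1728+(t^3+27)g^2
\]
with coprime polynomials $f,g$. Then $f^2g$ divides $F'$, so $\frac23\nu+\frac12(\nu-3)\le\nu-1$. Hence $\nu\le3$ and $f$ is linear. The values $F(0)=0$ and $F(-3)=1728$ give $F=-64t^3$.
\end{proof}

\begin{proposition}\label{prop:sheaves}
Let $\phi$ be the smooth family of K3 surfaces over $B$ or over $B'$. On complex points, $\pi$ extends to a surjection of variations of Hodge structure
\[
R^2\phi_*\ZZ(1)\to\ssl(H_1(\calE,\ZZ))(\chi).
\]
For every prime $\ell$, it induces a surjection of lisse sheaves $\pi_\ell\colon R^2\phi_*\ZZ_\ell(1)\to\ssl(T_\ell\calE)(\chi)$ on $B[1/\ell]$ or $B'[1/\ell]$, respectively.
\end{proposition}

\begin{proof}
We start with $B$. Let $\mathbb T=R^2\phi_*\ZZ(1)/\Lambda$ and $\psi=\det\mathbb T$. By Proposition~\ref{prop:period}, the fibers of $\mathbb T$ and $\ssl(H_1(\calE,\ZZ))$ are Hodge isometric. Where $d\neq0$ we have $j\ne0,1728$, so the isometry is unique up to sign and can be chosen locally constant. The two variations therefore differ there by a quadratic character, which is $\psi$, as one sees by taking determinants. The isomorphism $\mathbb T\cong\ssl(H_1(\calE,\ZZ))(\psi)$ extends over $d=0$, because both local systems do. It respects the Hodge structures there by continuity.

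The sheaf $\mathbb T_\ell=\mathbb T\otimes\ZZ_\ell$ is the quotient of $R^2\phi_*\ZZ_\ell(1)$ by the saturated span of $h$ and the images of the $g-1$, for $g\in G_0$. So it is a lisse sheaf on $B[1/\ell]$. Put $\psi_\ell=\det\mathbb T_\ell$. The sheaves $\mathbb T_\ell(\psi_\ell)$ and $\ssl(T_\ell\calE)$ give two homomorphisms $\rho_1,\rho_2\colon\pi_1(B_\QQ)\to\mathrm{SO}(\ssl_2(\QQ_\ell))$ that agree on the geometric fundamental group. This normal subgroup acts absolutely irreducibly, as $j$ is not constant. Each $\rho_1(\sigma)^{-1}\rho_2(\sigma)$ commutes with its image, so it is a scalar in $\mathrm{SO}_3$. Hence $\rho_1=\rho_2$. Since $\pi_1(B_\QQ)\to\pi_1(B[1/\ell])$ is onto, it remains to prove that $\psi_\ell=\chi_N$.

The monodromy around $N=0$ is a reflection. So $\psi_\ell=\chi_{uN}$, where $u$ is a rational multiple of a monomial in $a,b,c$. To find $u$, restrict to $d=0$. There $v_1$ splits $V_1$ into a fixed line and a plane on which it is a rotation of order $3$. The line is spanned by the pullback of the difference of the rulings of the quadric
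\[
w^2=a(x^3)^2+b(y^3)^2+c(z^3)^2,
\]
because $G$ preserves each ruling. So Galois acts on the line by $\chi_{-m}$. An element $\sigma$ conjugates $v_1$ to $v_1^{\chi_{-3}(\sigma)}$, so its determinant on the plane is $\chi_{-3}(\sigma)$. Thus $\psi_\ell=\chi_{3m}=\chi_N$ along $d=0$, and $u$ is a square.

A quadratic twist of $\calE$ does not change $\ssl(T_\ell\calE)$ or $\ssl(H_1(\calE,\ZZ))$. Hence the maps pull back to the open set $r\neq0$ of $B'$. By Lemma~\ref{lem:resolution}, their sources and targets are local systems on all of the normal scheme $B'$. So the maps extend, and they respect the Hodge structures by continuity.
\end{proof}

The following calculation is analogous to that of Shioda and Mitani for abelian surfaces \cite{SM74}.

\begin{proposition}\label{prop:CM}
Let $k=\CC$, and let $E=\CC/\fa$, where $\fa$ is an invertible ideal of the order $\calO$ of discriminant $D$. Equip $\QQ(\sqrt D)$ with the form $\lambda\cdot\lambda=6\lambda\bar\lambda$. Then the transcendental lattice of $S$ is isometric to
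\[
2\,\fa\,\bar\fa^{-1}\quad\text{if $D$ is odd},\qquad \fb\,\bar\fb^{-1}\quad\text{if $D$ is even},
\]
where $\fb$ is an invertible fractional ideal of $\ZZ[\sqrt D]$ with $\fb\calO=\fa$. It lies in the genus of the lattice $Q$ of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sheaves} and \eqref{eq:T}, the transcendental lattice consists of the $6\alpha$, where $\alpha\in\ssl(\fa)$ is scalar modulo $2$ and orthogonal to $\sqrt D$. The traceless maps orthogonal to $\sqrt D$ are the maps $\alpha(z)=\lambda\bar z$. For these, $6\alpha$ has square $6\lambda\bar\lambda$.

Fix a prime $\ell$ and a generator $\gamma$ of $\fa\otimes\ZZ_\ell$; if $D$ is even, choose it to generate $\fb\otimes\ZZ_\ell$. Write $\lambda=\mu\gamma/\bar\gamma$. Then $\alpha$ is conjugate to the map $z\mapsto\mu\bar z$ on $\calO\otimes\ZZ_\ell$, which is integral exactly when $\mu\in\calO\otimes\ZZ_\ell$. For $\ell=2$, it is $0$ modulo $2$ exactly when $\mu\equiv0$. It is $1$ modulo $2$ exactly when $\mu\equiv1$ and $\bar z\equiv z$ for all $z$, and the last condition means that $D$ is even. So $\mu$ ranges over the completion of $2\calO$ if $D$ is odd, and of $\ZZ+2\calO=\ZZ[\sqrt D]$ if $D$ is even. This proves the first statement. These two lattices are isometric to $Q$, and $\gamma/\bar\gamma$ has norm $1$, which proves the second.
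\end{proof}

\subsection{Proving the main theorems for $p\neq2,3$}\label{ss:good}

The groups in Theorem~\ref{thm:galois} do not change under extensions of algebraically closed fields. So, here and in the next subsection, we may assume that $k$ is the perfect closure of a finitely generated field. The stalks of the maps in Proposition~\ref{prop:sheaves} are $\Gamma$-equivariant surjections $\pi_\ell$, and they satisfy the formula for the intersection product.

Suppose that $p=0$, and embed $\kbar$ in $\CC$. The Hodge classes in $\ssl(H_1(E,\ZZ))$ are the elements of $\calO^0$, so $\Pic S=\pi^{-1}(\calO^0)$ by the Lefschetz $(1,1)$-theorem. This proves Theorem~\ref{thm:galois}. Theorem~\ref{thm:main} follows from Propositions~\ref{prop:pi} and~\ref{prop:CM} and (L1).

Suppose that $p\ge5$, and view $S$ as the fiber over a point of $B'(\kbar)$. Any lift of this point to characteristic zero gives, by (S1), an embedding $\Lambda\subset\Pic S$ such that $\Lambda\otimes\ZZ_\ell=\ker\pi_\ell$ for all $\ell\neq p$. As $p\nmid\det\Lambda$, the embedding is primitive. Hence $\Lambda=\Pic S\cap\ker\pi_\ell$. In particular, $\Lambda$ is independent of the lift and is $\Gamma$-stable.

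Let $\alpha\in\calO^0$. By (E1), the pair $(E_\kbar,\alpha)$ lifts to characteristic zero, and this lift comes from a lift of our point of $B'$. The lifted surface has a divisor class mapping to $\alpha$ under $\pi$. Its specialization is a class on $S$ that maps to $\alpha$ under every $\pi_\ell$. These classes and $\Lambda$ span a sublattice $M\subset\Pic S$ with an exact sequence
\[
0\to\Lambda\to M\to\calO^0\to0 .
\]
Every divisor class is fixed by an open subgroup of $\Gamma$. So $\pi_\ell(\Pic S)\subset\calO^0\otimes\ZZ_\ell$ by (E3), and $M\otimes\ZZ_\ell=\Pic S\otimes\ZZ_\ell$ for all $\ell\neq p$.

At $p$ the lattice $\Lambda$ is unimodular, so $M\otimes\ZZ_p$ is the orthogonal sum of $\Lambda\otimes\ZZ_p$ and $\calO^0\otimes\ZZ_p$. If $E$ is ordinary, then $p\nmid\det M$ by (E1), and $M=\Pic S$. If $E$ is supersingular, then $M$ has rank $22$, and $\det M$ has $p$-adic valuation $2$. For $\ell\ne p$ the lattice $M\otimes\ZZ_\ell=H^2(S,\ZZ_\ell(1))$ is unimodular, so $\det M=-p^2$. There is no even unimodular lattice of signature $(1,21)$, so again $M=\Pic S$.

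This proves Theorem~\ref{thm:galois}, and parts (1) and (3) of Theorem~\ref{thm:main}. For part (2), use the canonical lift (E2). The exact sequences for $S$ and for its lift show that specialization is an isomorphism of Picard lattices. \qed

\subsection{Proving the main theorems for $p=2,3$}\label{ss:bad}

In these characteristics the specialization map has finite, non-trivial cokernel. We show that the singularities of $X$ account for it.

Since $j\neq0$, the curve $E$ is ordinary. Let $R$ be the ring of Witt vectors of $k$, let $K$ be its fraction field, and let $\tilde E/R$ be the canonical lift, with invariant $\tilde\jmath\in R^\times$. Lift $a,b,d,e$ arbitrarily, and put
\[
f=\tilde e^2+4\tilde d,\qquad \tilde c=-f^3/(\tilde a\tilde b\tilde\jmath).
\]
This gives a lift $\tilde X/R$ of $X$ with invariant $\tilde\jmath\neq0,1728$, so $\tilde X_K$ is smooth. The elliptic curve attached to $\tilde X_K$ is a quadratic twist of $\tilde E_K$. After completing the square, its character is given by $64N=f^3(1-1728/\tilde\jmath)$. The second factor is a square in $R$. So the character is that of $T^2+\tilde eT-\tilde d$, which is unramified and reduces to $\chi$.

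By (S2) and (S1), we can identify $H^2(\tilde X_\Kbar,\ZZ_\ell(1))$ with $H^2(S,\ZZ_\ell(1))$, and we get sublattices
\[
\tilde\Lambda\subset M:=\Pic\tilde X_\Kbar\subset\Pic S,\qquad\tilde\Lambda\cong\Lambda_{12},\quad M/\tilde\Lambda=\calO^0 .
\]
Let $I$ be the image of $H^2(X_\kbar,\QQ_\ell(1))$ in $H^2(S,\QQ_\ell(1))$. It is the orthogonal complement of the twelve exceptional curves, so $\dim I=10$. The map $H^2(X_\kbar,\QQ_\ell(1))\to H^2(\tilde X_\Kbar,\QQ_\ell(1))$ commutes with $\Gal(\Kbar/K)$ and with $G_0$. The subgroup $G_0[p]$ acts trivially on $X_\kbar$, so it fixes $I$. By Lemma~\ref{lem:characters}, its invariants have dimension $1+3+6=10$. So they equal $I$, and $V_1\otimes\QQ_\ell\subset I$.

This has two consequences. First, the exceptional curves lie in $\ker\pi_\ell$, and hence in the saturation
\[
\Lambda:=\Pic S\cap(\tilde\Lambda\otimes\QQ).
\]
Second, $\Gamma$ preserves $V_1\otimes\QQ_\ell$ and acts on it as $\Gal(\Kbar/K)$ does. So the orthogonal projection $\pi_\ell\colon H^2(S,\ZZ_\ell(1))\to\ssl(T_\ell E)(\chi)$ is $\Gamma$-equivariant.

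As before, (E3) now shows that $[\Pic S:M]$ is a power of $p$. Its square divides $\det M$, which is $2^5\cdot3^3$, $144D$ or $36D$, with $p\nmid D$. Since $\Lambda\cap M=\tilde\Lambda$, we get
\begin{equation}\label{eq:index}
[\Lambda:\tilde\Lambda]\ \big|\ [\Pic S:M]\ \big|\ 12/n .
\end{equation}
The class $h$ is ample on $\tilde X_\Kbar$. By Riemann--Roch, $M$ has no class of square $-2$ orthogonal to $h$, so the exceptional curves are not in $\tilde\Lambda$. For $p=3$ this gives $[\Lambda:\tilde\Lambda]=3$.

For $p=2$, equation \eqref{eq:char2} shows that $x=0$ cuts out twice a curve of degree $1$. Its strict transform $C$ lies in $\Lambda$, because $h-2C$ is a sum of exceptional curves. The span of $\tilde\Lambda$ and the exceptional curves contains only classes of even degree, by Proposition~\ref{prop:pi}. So this span lies strictly between $\tilde\Lambda$ and $\Lambda$, and $[\Lambda:\tilde\Lambda]=4$.

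In both cases the three numbers in \eqref{eq:index} are equal. Hence $\Pic S/\Lambda=M/\tilde\Lambda=\calO^0$, which gives the diagram of Theorem~\ref{thm:galois}.

It remains to identify $\Lambda$ and $\Pic S$. The lattices claimed in Theorem~\ref{thm:main} are also even overlattices of index $12/n$ of $\tilde\Lambda$ and $M$, respectively. Indeed, $U(12)\subset U(n)$. The lattice $Q$ of characteristic zero is obtained from the one of characteristic $2$ by doubling both basis vectors, and from the one of characteristic $3$ by tripling the second. So the true and the claimed discriminant forms agree away from $p$. Their $p$-parts are trivial in rank $20$. In rank $19$ they have order $p$, and they agree by (L2). We conclude by (L1). \qed

\section{Consequences}\label{sec:consequences}

\begin{corollary}
Exactly fourteen geometric Picard lattices occur among the K3 surfaces \eqref{eq:X} with rational coefficients.
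\end{corollary}

\begin{proof}
Every $j\in\QQ$ occurs, and thirteen imaginary quadratic orders have class number one. The lattices of Theorem~\ref{thm:main}(2) are pairwise non-isometric: the discriminant group is $\ZZ/12\ZZ\times\ZZ/12D\ZZ$ for odd $D$, and $\ZZ/6\ZZ\times\ZZ/6D\ZZ$ for even $D$.
\end{proof}

\begin{remark}
The eleven exceptional rational values of $t$ listed in \cite{BCFNW} have the following discriminants, so Theorem~\ref{thm:main} gives their lattices.
\[
\begin{array}{c|ccccccccccc}
t&0&-3&\frac{15}4&-5&8&-\frac{33}2&24&-\frac{255}4&240&1320&160080\\[2pt] \hline
-D&3&4&7&8&11&16&19&28&43&67&163
\end{array}
\]
\end{remark}

\begin{corollary}
Let $X$ be smooth over $\FF_q$, let $\sigma$ be the Frobenius, and let $a_E=q+1-\#E(\FF_q)$. Then
\[
\#X(\FF_q)=1+q^2+q\tr(\sigma\mid\Lambda)+\chi_N(\sigma)\,(a_E^2-q),
\]
where the trace on $\Lambda$ is given by Theorem~\ref{thm:Lambda}.
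\end{corollary}

\begin{proof}
The trace of $\sigma$ on $\ssl(T_\ell E)$ is $a_E^2/q-1$. Apply Theorem~\ref{thm:galois} and the Lefschetz trace formula.
\end{proof}

The next result is in the spirit of \cite{VV17}, where Brauer groups of Kummer surfaces are related to division fields of elliptic curves. Part (3) shows that bounding the primes in the Brauer groups of our surfaces of Picard number $19$ over $\QQ$ is equivalent to Serre's uniformity question.

\begin{corollary}
The following statements hold.
\begin{enumerate}
\item For $\ell\neq p$, the $\ell$-primary part of $\Br S$ is isomorphic, as a $\Gamma$-module, to
$\bigl(\ssl(T_\ell E)/(\calO^0\otimes\ZZ_\ell)\bigr)(\chi)\otimes\QQ_\ell/\ZZ_\ell$.
\item If $k$ is a number field, $\calO=\ZZ$ and $\ell\geq5$, then
\[
(\Br X/\Br k)[\ell]\cong\bigl(\ssl(E[\ell])(\chi)\bigr)^\Gamma .
\]
\item Let $\ell>37$ be prime. Then $(\Br X/\Br\QQ)[\ell]=0$ for all surfaces \eqref{eq:X} over $\QQ$ of geometric Picard number $19$ if and only if every elliptic curve over $\QQ$ without complex multiplication has surjective mod $\ell$ representation.
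\end{enumerate}
\end{corollary}

\begin{proof}
(1) This follows from Theorem~\ref{thm:galois} and the Kummer sequence.

(2) Here $X$ is smooth. The kernel of $\Br X/\Br k\to(\Br S)^\Gamma$ embeds in $H^1(k,\Lambda)$, which is killed by a power of $6$, by Theorem~\ref{thm:Lambda}. Since $\ell\nmid\det\Lambda$, the module $(\Br S)[\ell]$ is a direct summand of $H^2(S,\mu_\ell)$. The map $H^2(X,\mu_\ell)\to H^2(S,\mu_\ell)^\Gamma$ is onto, because $H^1(S,\mu_\ell)$ and $H^3(k,\mu_\ell)$ vanish. So $(\Br X/\Br k)[\ell]=(\Br S)[\ell]^\Gamma$, and (1) applies.

(3) If the representation of $E$ is surjective, then the image of $\ker\chi$ contains $\mathrm{SL}_2(\FF_\ell)$, which has no invariants in $\ssl_2(\FF_\ell)$. Conversely, suppose that a curve without complex multiplication, with invariant $j$, has a representation that is not surjective. As $\ell>37$, the image normalizes a Cartan subgroup, by \cite{Maz78} and \cite[\S8.4]{Ser81}. So $\Gamma$ acts on a line of $\ssl_2(\FF_\ell)$ by some character $\chi_u$. Take $(a,b,c,d)=\lambda\cdot(1,1,-64/j,1)$. This surface has invariant $j$, and $N$ is a non-zero constant times $\lambda^3$. A suitable $\lambda\in\QQ^\times$ gives $\chi=\chi_u$, and then (2) gives a class of order $\ell$.
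\end{proof}

\appendix

\section{Background on lattices and specialization}\label{app:background}

We write $U$ for the hyperbolic plane, $E_8$ for the positive definite root lattice, and $\langle r\rangle$ for the lattice of rank one generated by a vector of square $r$. The lattice $M(r)$ is $M$ with its form multiplied by $r$. We use the following standard results.

\begin{itemize}
\item[(L1)] A primitive non-degenerate sublattice of an even unimodular lattice and its orthogonal complement have opposite discriminant forms. An even indefinite lattice of rank $r\geq3$, whose discriminant group can be generated by $r-2$ elements, is determined by its signature and discriminant form \cite[Corollaries 1.6.2 and 1.13.3]{Nik80}.
\item[(L2)] The signature modulo $8$ of an even lattice is the sum of the signatures of the primary parts of its discriminant form. The two forms on $\ZZ/2\ZZ$ have signatures $\pm1$, and the two on $\ZZ/3\ZZ$ have signatures $\pm2$ \cite[\S1.11]{Nik80}.
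\item[(E1)] Let $E$ be an elliptic curve over an algebraically closed field of characteristic $p>0$. Then $\End E$ is $\ZZ$, or a quadratic order of conductor prime to $p$ in which $p$ splits, or a maximal order in the quaternion algebra ramified at $p$ and $\infty$. Every pair $(E,\alpha)$ with $\alpha\in\End E$ lifts to a discrete valuation ring of characteristic zero (Deuring; see \cite[Chapter 13]{Lan87}).
\item[(E2)] An ordinary elliptic curve over a perfect field has a canonical lift to the Witt vectors, with the same geometric endomorphism ring (Serre and Tate; see \cite[Chapter V]{Mes72}).
\item[(E3)] Let $E$ be defined over a finitely generated field of characteristic $p>0$. The elements of $\End(T_\ell E)$ fixed by an open subgroup of the Galois group form $\calO\otimes\ZZ_\ell$. See \cite{Tat66} if $j\in\overline\FF_p$, and \cite{Igu59} otherwise.
\item[(S1)] In a smooth proper family of K3 surfaces over a complete discrete valuation ring, the geometric Picard lattice of the generic fiber embeds in that of the special fiber. The embedding is compatible with the isomorphism between their $\ell$-adic cohomology groups.
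\item[(S2)] Consider a proper flat family of surfaces over a complete discrete valuation ring with perfect residue field, with smooth generic fiber and with at most rational double points on the special fiber. After a finite extension of the ring, it has a simultaneous minimal resolution in algebraic spaces \cite{Art74}.
\end{itemize}

\section{The Galois action on $\Lambda$}\label{app:galois}

In this appendix $X$ is smooth; that is, $p\ne2,3$ and $N\neq0$. For a separable cubic $f$, let $W(f)$ be the space of $\QQ$-valued functions on its roots with sum zero. Let $W'$ be the space of odd $\QQ$-valued functions on the six roots of $(T^2-d)^3-27m$.

\begin{theorem}\label{thm:Lambda}
As a representation of $\Gamma$, we have $\Lambda\otimes\QQ=\QQ h\oplus V_2\oplus V_3\oplus V_6$, where
\begin{align*}
V_2&\cong(\chi_a\oplus\chi_b\oplus\chi_c)\otimes W(T^3+dT^2+4m),\\
V_3&\cong W'\otimes W(T^3-b/a),\\
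V_6\otimes\chi_{3mN}&\cong\chi_a\otimes W(T^3-b/c)\ \oplus\ \chi_b\otimes W(T^3-c/a)\ \oplus\ \chi_c\otimes W(T^3-a/b).
\end{align*}
The group $\Gamma$ acts on $\Lambda$ through a faithful action of $\Gal(L/k)$, where $L$ is the splitting field of the polynomials
\[
T^2-a,\quad T^2-b,\quad T^2-c,\quad T^3-b/a,\quad (T^2-d)^3-27m,\quad T^3+dT^2+4m .
\]
\end{theorem}

\begin{proof}
All these representations come from local systems on the normal scheme $B$. So it suffices to prove the isomorphisms over $\QQ(a,b,c,d)$. To a curve $C$ of degree $2$ we attach the class $C-h\in P$, on which $\iota$ acts as $-1$. If $C^2=-2$, this class has square $-4$, so it is not zero.

Consider the curves \eqref{eq:curves1}. The involution $\iota$ changes the sign of $\beta$. The three curves with a given $\beta$ add up to $3h$; they are fixed by $G_0[2]$ and permuted cyclically by $G_0[3]$. So they give an equivariant map $W'\otimes W(T^3-b/a)\to V_3$. Its source is a sum of three planes, one for each pair $\pm\beta$. Each plane is irreducible under $G_0[3]$ and has non-zero image. On the pencil $X_t$, the monodromy around each singular fiber is $-1$ on one of the planes and $+1$ on the other two. Hence the map is injective, and it is bijective by Lemma~\ref{lem:characters}.

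Write $C(\sqrt b,\sqrt c,\theta)$ for the curve \eqref{eq:curves2}, and consider the classes
\[
C(\sqrt b,\sqrt c,\theta)+C(\sqrt b,-\sqrt c,\theta)-2h=C(\sqrt b,\sqrt c,\theta)-C(-\sqrt b,\sqrt c,\theta).
\]
They are non-zero, because distinct curves of square $-2$ have distinct classes. Their sum over $\theta$ vanishes. So they span a copy of the irreducible representation $\chi_b\otimes W(T^3+dT^2+4m)$. The group $G_0$ acts on it by the quadratic character that is trivial on $v_2^3$. Permuting the coordinates gives the other two eigenspaces of $V_2$.

The monodromy around $N=0$ is $-1$ on the span of twelve vanishing cycles. This span is the regular representation of $G_0$, so it contains $V_6$, by Lemma~\ref{lem:characters}. Thus $V_6\otimes\chi_{3mN}$ is unramified along $N=0$. It has finite monodromy, so it does not depend on $d$, and we can compute it at $d=0$, where $3mN$ is a square. There the equations
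\[
w=\sqrt a\,x^3,\qquad z^2+\gamma y^2=0\qquad(\gamma^3=b/c)
\]
define pairs of incident lines, of degree $2$ and square $-2$. As above, they span a copy of $\chi_a\otimes W(T^3-b/c)$. The group $G_0[3]$ permutes the $\gamma$ cyclically, while $v_1^3$ acts as $1$ and $v_2^3$ acts as $-1$. So this copy lies in $V_6$, and permuting the coordinates gives the rest of $V_6$.

Finally, let $k$ be arbitrary. The field $L$ contains $\sqrt{-3}$, the cube roots of $m$, and a square root of the discriminant $-16mN$ of $T^3+dT^2+4m$. So all three representations become trivial over $L$. Conversely, an element of $\Gamma$ acting trivially on $\Lambda$ fixes each of the curves \eqref{eq:curves1} and \eqref{eq:curves2} and their analogues. It therefore fixes the generators of $L$.
\end{proof}

We end with integral formulas for the action in the generic case. The action for any other smooth $X$ is the restriction to a decomposition group. Take $X_0$ as the base point, so that $\pi_1(B_\QQ)$ is the semidirect product of the geometric fundamental group and $\Gal(\overline\QQ/\QQ)$. By the proof of Proposition~\ref{prop:pi}, the lattice $\Lambda$ is spanned by $h$ and the differences $\delta_g-\delta_{g'}$ with $g'\in gG_0$.

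\begin{proposition}
After replacing $\delta$ by a translate, the Galois group of $L/\QQ(a,b,c,d)$ is generated by the following elements. They fix $h$, and act on $\Lambda\cap P$ by restriction of the maps indicated.
\begin{enumerate}
\item For $i=0,1,2$, the loop in the $d$-line that follows the segment from $0$ to $-3\zeta^{-i}$ and encircles its endpoint acts by $u\mapsto u+\sum_{g\in v_1^iG_0}(u\cdot\delta_g)\delta_g$.
\item The clockwise loops of $a,b,c$ around $0$ act by $\delta_g\mapsto-\delta_{v_ig}$, for $i=1,2,3$ respectively.
\item Complex conjugation acts by $\delta_g\mapsto-\delta_{g^{-1}}$.
\item An element of $\Gal(\overline\QQ/\QQ(\zeta,\sqrt[3]2))$ that moves $\sqrt3$ acts as $-1$ on $V_3$ and as $1$ on $V_2\oplus V_6$.
\end{enumerate}
\end{proposition}

\begin{proof}
The loops in (1) and (2) generate $\pi_1(B(\CC))$. By Theorem~\ref{thm:Lambda}, the group $\Gal(\overline\QQ/\QQ)$ acts at $X_0$ through the field $\QQ(\zeta,\sqrt3,\sqrt[3]2)$. The Galois group of this field is generated by (3), (4), and an element that permutes the three values of $\theta$ cyclically and fixes the other generators of $L$. The loops (1) induce all permutations of the $\theta$, and otherwise only change signs of the $\beta$. So they already generate this last element.

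Since $v_1$ fixes $J_0+J_1+J_2$, the period $\tau(0)$ is a fixed point of this matrix; we may suppose that it is $\zeta$. As $t$ goes from $0$ to $-3$, the invariant $j$ goes from $0$ to $1728$. So $\tau(t)$ follows an edge of the modular tessellation, ending at $\sqrt{-1}$, $-1+\sqrt{-1}$ or $(-1+\sqrt{-1})/2$. These are the fixed points of $J_0,J_1,J_2$. The twelve classes $\delta_g$ that map to the corresponding $J_i$ are then algebraic on the resolution of $X_{-3}$. They have square $-2$ and degree $0$, so up to sign they are the exceptional curves. We may therefore take $\delta$ to be the vanishing cycle of the node $(1:1:1:0)$. Now (1) is the Picard--Lefschetz formula, because $v_1$ maps $X_t$ to $X_{\zeta^{-1}t}$.

The loops in (2) act as the automorphisms $\iota v_i$. For (3), near the node the surface $X_{-3+\varepsilon}$ has the form $w^2-x_1^2-x_2^2=\varepsilon'$ in real local coordinates, with $\varepsilon'>0$. On the vanishing sphere, $w$ is real and $x_1,x_2$ are imaginary, so conjugation preserves its orientation. With the Tate twist, conjugation sends $\delta$ to $-\delta$. It also inverts the elements of $G$, which gives (3). Statement (4) follows from Theorem~\ref{thm:Lambda}, since $\beta^6=27$ and $\theta^3=-4$ at $X_0$.
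\end{proof}

\end{document}
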